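# Convergent expansions of the renormalised Volkov propagator at every loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electron propagator in a plane wave background is analysed at an arbitrary number of loops, in all covariant gauges and with its finite parts retained. Each diagram is found to carry its own background induced mass, which obeys a bound independent of the diagram. As a result, at any non-null separation, the renormalised propagator is ultraviolet and infrared finite at all intensities and is analytic in the amplitude of the wave. Its weak field series converges whenever the peak amplitude is below the electron mass. When the series is instead built on the shifted mass of the sidebands, it converges at every intensity and for every elliptic polarisation, with ratio $a_0/\sqrt{1+a_0^2}$ per laser interaction. Both bounds are independent of the number of loops, and both are sharp.

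## I. Introduction

Most calculations of quantum processes in an intense laser start from Volkov's solution of the Dirac equation in a plane wave [1]. At tree level the resulting propagator is well understood. In momentum space it is a sum of sidebands with a shifted mass $m_*$ [2], and in position space it is governed by the phase dependent Kibble mass [3]. The sideband description is known for the whole elliptic class of polarisations [4].

Lavelle and McMullan [5] approached the loop corrections from the weak field side. In Feynman gauge they calculated the one loop ultraviolet poles with up to three laser interactions. They found that the sidebands are preserved, and proposed an additional counterterm for the induced mass. They conjectured an extension to strong fields, and raised the problem of including finite parts and infrared divergences. They later extended the pole calculation to covariant gauges [6] and, for circular polarisation, to all orders in the background [7].

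Other work treats the background exactly. The one loop mass operator is known in a general plane wave [8,9]. Renormalisation in external fields has been analysed by functional methods [10], and most recently in [11], where the all loop counterterms are deduced from those of the vacuum theory. These results identify the counterterms. They do not say whether weak field diagrams determine a multi-loop amplitude in a strong field. This cannot be taken for granted, since even the weak field series for lowest order transition rates fail at channel closings [12].

In this paper we answer that question for the position space propagator. Let $G_L(x,y)$ be its complete renormalised $L$ loop term, including closed electron loops, with a massless photon. For every $L$, every covariant gauge and every non-null separation, we will show the following.

1. At all intensities $G_L$ is finite and is an analytic function of the amplitude of the wave.
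2. Its weak field series converges if the peak value of $|eA|$ is less than $m$.
3. For an elliptically polarised wave with $m_*^2=m^2(1+a_0^2)$, the series built from electron lines of mass $m_*$ converges to $G_L$ for **all** $a_0$. The convergence is geometric, with ratio $a_0/\sqrt{1+a_0^2}$.

The sufficiency of the vacuum counterterms agrees with [8–11]. The analyticity and convergence results are, to our knowledge, new. They show that strong field loop corrections, finite parts included, are sums of ordinary vacuum diagrams. We will also recover the pole structure conjectured in [5], and explain why its additional counterterm is not needed.

Our methods have several precedents. The reduction of plane wave integrals to Gaussians has been exploited for single worldlines in [13]. We combine it with the electrical analogy for Feynman graphs [14] and with Hepp's sectors [15]. Expanding about a shifted mass is a device familiar from variational perturbation theory.

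## II. The perturbative set up

We write the background, multiplied by the coupling, as $g\,a_\mu(\phi)$, where $\phi=k\cdot x$ and $k^2=0$. The parameter $g$ counts laser interactions, and its physical value is $g=1$.

Let $\bar k$ be a second null vector with $k\cdot\bar k=1$. We take $k\cdot a=\bar k\cdot a=0$ and use bold type for transverse components, so that
$$p^2=2(k\cdot p)(\bar k\cdot p)-\mathbf p^2 .$$
The profile $\mathbf a(\phi)$ may be any bounded, real analytic function, and its peak value is
$$\hat a=\sup_\phi|\mathbf a(\phi)| .$$

The main example is the elliptic class, $a_\mu=\mathcal A_\mu e^{-i\phi}+\mathcal A^*_\mu e^{i\phi}$. Here the cycle average of $|\mathbf a|^2$ is $b^2=-2\mathcal A^*\!\cdot\mathcal A$, the sidebands have mass $m_*^2=m^2+b^2$, and we define $a_0=b/m$. Since $|\mathbf a(\phi)|^2+|\mathbf a(\phi+\pi/2)|^2=2b^2$, every polarisation satisfies
$$\hat a^2\le 2b^2 . \tag{1}$$

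We take the background to be the full expectation value of the field. Diagrams with tadpoles, that is, diagrams which fall apart when one photon line is cut, are then absent. Their vanishing in a plane wave after renormalisation is discussed in [11,16].

Let $G^{\rm B}$ be the sum of all other connected two point diagrams, with Volkov electron lines, in $D=4-2\varepsilon$ dimensions. Using the minimal subtraction constants of *vacuum* QED, we define
$$Z_2^{-1}\,G^{\rm B}\big(m^{\rm B}=Z_mm,\ (e^{\rm B})^2=\mu^{2\varepsilon}e^2/Z_3,\ \xi^{\rm B}=Z_3\xi\big)=\sum_{L\ge0}e^{2L}G_L(x,y;m,g), \tag{2}$$
with $ga_\mu$ left unchanged. Here $\xi$ is the gauge parameter. Each $G_L$ is a finite combination of diagrams and their mass derivatives, with coefficients that are meromorphic in $\varepsilon$. We will prove, rather than assume, that it is finite.

For a line running from $x'$ to $x$, write
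$$\langle F\rangle=\int_0^1du\,F\big(\phi'+u(\phi-\phi')\big).$$
The proper time form of the Volkov propagator is then
$$G_0(x,x')=\big(i\slashed\partial_x-g\slashed a(\phi)+m\big)\int_0^\infty\! ds\int\!\frac{d^Dp}{(2\pi)^D}\,\big(1+gs\,\slashed k\langle\slashed a'\rangle\big)\,e^{-ip\cdot(x-x')+is[\langle(p-ga)^2\rangle-m^2]} . \tag{3}$$
This is the usual expression with $1/(2k\cdot p)$ replaced by $s/(\phi-\phi')$, as is enforced by the integral over $\bar k\cdot p$.

The photon propagator has the same form with $g=m=0$ in the exponent and with numerator $-\eta_{\mu\nu}+i(\xi-1)s\,p_\mu p_\nu$. For both kinds of line the numerator is a polynomial in $p,s,m,g,\xi$, with coefficients analytic in the two end phases.

Throughout we set $z=x-y$ and $w=-z^2$. For $w>0$ and $D=4$, equation (3) gives
$$\tfrac14\,{\rm tr}\,G_0(x,y)=W\,\frac{mM\,K_1(M\sqrt w)}{4\pi^2\sqrt w},\qquad W=e^{-ig\,z\cdot\langle a\rangle_{xy}} . \tag{4}$$
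The Kibble mass $M$ is fixed by the variance of the potential between the two points:
$$M^2=m^2+g^2V_{xy},\qquad V_{xy}=\langle|\mathbf a|^2\rangle_{xy}-|\langle\mathbf a\rangle_{xy}|^2 . \tag{5}$$
Our first task is to find what replaces (5) in a loop diagram.

## III. Higher order loop corrections

Consider an $L$ loop diagram $\Gamma$. Counting the two external electron lines, it has $3L+1$ lines, each with a proper time $s_\ell>0$. We orient the electron lines along the flow of charge, put $q_\ell=1$ for electrons and $q_\ell=0$ for photons, and write
$$T=\sum_\ell q_\ell s_\ell .$$

By a *flow* we mean an assignment $f_\ell$ to the oriented lines which is conserved at all internal vertices. Its net flux from $y$ to $x$ is denoted by $[f]$. The flows are spanned by the $L+1$ independent loops $c_{A\ell}$ of the graph $\Gamma^\bullet$ obtained by identifying $x$ with $y$. We set
$$\Lambda_{AB}=\sum_\ell s_\ell c_{A\ell}c_{B\ell},\qquad \mathcal U=\det\Lambda .$$

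Now view $\Gamma$ as a network with resistances $s_\ell$. Its resistance between $x$ and $y$ is $R=\mathcal U/\mathcal U_0$, where $\mathcal U_0$ is the corresponding determinant for $\Gamma$ itself. The open electron line joins $y$ to $x$, so $R\le T$. If $j_\ell$ is the current of unit flux, then $s_\ell j_\ell$ is a potential difference, and summation by parts gives
$$\sum_\ell s_\ell j_\ell f_\ell=R\,[f] \tag{6}$$
for every flow $f$.

We now integrate over the vertices and momenta at fixed $s_\ell$, leaving the numerators aside for the moment. The background does not depend on $\bar k\cdot x_v$ or $\mathbf x_v$, so integrating over these coordinates makes $k\cdot p_\ell$ and $\mathbf p_\ell$ into flows. The exponent in (3) is linear in $\bar k\cdot p_\ell$, and this integral imposes
$$\delta\phi_\ell=2s_\ell\,k\cdot p_\ell , \tag{7}$$
where $\delta\phi_\ell$ is the change of phase along the line.

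Equation (7) is Ohm's law, with the laser phase as the potential. Together with conservation it has the unique solution
$$k\cdot p_\ell=\frac{k\cdot z}{2R}\,j_\ell,\qquad \delta\phi_\ell=\frac{s_\ell j_\ell}{R}\,k\cdot z . \tag{8}$$
Thus the delta functions fix all the vertex phases. Their Jacobian is proportional to $\mathcal U^{-1}$, and they leave the factor $\exp[-i(k\cdot z)(\bar k\cdot z)/2R]$. Each internal phase is a weighted mean of its neighbours, so all phases lie between $k\cdot y$ and $k\cdot x$.

The remaining transverse exponent is
$$i\,\mathbf z\cdot[\mathbf p]-i\sum_\ell s_\ell\big\langle|\mathbf p_\ell-gq_\ell\mathbf a|^2\big\rangle_\ell .$$
This leads us to define the variance of the diagram,
$$V_\Gamma=\frac1T\,\min_{\text{flows }\mathbf f}\ \sum_\ell s_\ell\big\langle|\mathbf f_\ell-q_\ell\mathbf a|^2\big\rangle_\ell . \tag{9}$$
Let $\mathbf f^*$ be the minimiser, and shift $\mathbf p\to\mathbf p+g\mathbf f^*$. By (6), the Gaussian integral is proportional to
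$$\mathcal U^{-(D-2)/2}\exp\Big(\frac{i\mathbf z^2}{4R}+ig\,\mathbf z\cdot[\mathbf f^*]-ig^2TV_\Gamma\Big).$$

Stationarity of (9) in the direction of $j$, combined with (6) and (8), gives
$$[\mathbf f^*]=\sum_\ell q_\ell\frac{s_\ell j_\ell}{R}\langle\mathbf a\rangle_\ell=\frac1{k\cdot z}\sum_\ell q_\ell\int_\ell\mathbf a\,d\phi=\langle\mathbf a\rangle_{xy}.$$
In the last step the integrals round closed electron loops vanish, while those along the open line add up. The case $k\cdot z=0$ follows by continuity. Every diagram therefore carries the tree level phase $W$.

Collecting these factors, the value of the diagram is
$$I_\Gamma=W\int_0^\infty\prod_\ell ds_\ell\ \frac{\mathcal N}{\mathcal U^{D/2}}\,\exp\Big(\frac{iw}{4R}-iTM_\Gamma^2\Big),\qquad M^2_\Gamma=m^2+g^2V_\Gamma . \tag{10}$$

To find the form of the numerator $\mathcal N$, insert $\exp(-i\sum_\ell p_\ell\cdot\zeta_\ell)$ and differentiate at $\zeta=0$. The sources add $k\cdot\zeta_\ell$ to the left side of (7) and add linear terms to the exponent. The linear equations to be solved still have determinant $\mathcal U$. By Cramer's rule, $\mathcal N$ is then a finite sum of terms, each a product of:

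- a homogeneous polynomial in the $s_\ell$, divided by a power of $\mathcal U$;
- a real analytic function of the vertex phases;
- a matrix polynomial in $z,m,g,\xi$, with coefficients entire in $D$.

The sum in (9) is non-negative, and the trial flow $\mathbf f=0$ bounds its minimum by $T\hat a^2$. We thus obtain the key inequality
$$0\le V_\Gamma\le\hat a^2 , \tag{11}$$
which holds for all diagrams and all proper times.

As an illustration, take the one loop diagram with electron lines $1,2,3$ and a photon line $4$ spanning line $2$. The minimisation gives
$$TV_\Gamma=R\,V_{xy}+\frac{s_2^2}{s_2+s_4}\,V_2,\qquad R=s_1+s_3+\frac{s_2s_4}{s_2+s_4},$$
where $V_2$ is the variance (5) on line $2$. The two weights sum to $T$, so $M_\Gamma^2$ is here a mean of two squared Kibble masses.

For a general diagram the minimisation gives
$$TV_\Gamma=\sum_\ell q_\ell s_\ell\langle|\mathbf a|^2\rangle_\ell-\sum_{\ell,\ell'}q_\ell q_{\ell'}\,s_\ell s_{\ell'}Y_{\ell\ell'}\,\langle\mathbf a\rangle_\ell\cdot\langle\mathbf a\rangle_{\ell'},\qquad Y=c^{\mathsf T}\Lambda^{-1}c . \tag{12}$$
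The matrix $\sqrt{s_\ell}\,Y_{\ell\ell'}\sqrt{s_{\ell'}}$ is an orthogonal projector. Hence $|s_\ell s_{\ell'}Y_{\ell\ell'}|\le T$ for any two electron lines.

## IV. Dependence on the strength of the background

A direct Wick rotation in a plane wave is obstructed by the growth of the potential at imaginary phase. In (10), however, the vertex phases and $V_\Gamma$ are unchanged by a common rescaling $s_\ell\to\rho s_\ell$. We can therefore integrate over $\rho$ with the phases held real.

For real $m$ and $g$, a term in $\mathcal N$ of degree $d$ in the proper times gives
$$\int_0^\infty d\rho\,\rho^{\nu-1}e^{iw/(4\rho R)-i\rho TM_\Gamma^2}=(iTM_\Gamma^2)^{-\nu}\,\mathcal K_\nu(X),\qquad X=wM_\Gamma^2\,\frac TR , \tag{13}$$
where
$$\nu=3L+1+d-\tfrac12(L+1)D,\qquad \mathcal K_\nu(X)=2(X/4)^{\nu/2}K_\nu(\sqrt X).$$
The Feynman prescription means that timelike separations are reached by continuing from $\arg w=0$ to $\arg w=\pi$.

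The function $\mathcal K_\nu(X)$ is entire in $\nu$ and in $\ln X$. It and all its derivatives fall faster than any power as $|X|\to\infty$ in any closed sector within $|\arg X|<\pi$.

We now allow the mass and the amplitude to be complex, in the domain
$$\mathcal D=\big\{(m,g):\ m\ne0,\ \ |\arg m|<\pi/4,\ \ {\rm Re}\,(m^2+g^2\hat a^2)>0\big\}. \tag{14}$$
This domain is connected, as is seen by scaling $g$ to zero, and it contains all $m>0$ with $g$ real. By (11), $M_\Gamma^2$ lies on the segment from $m^2$ to $m^2+g^2\hat a^2$. Therefore
$${\rm Re}\,M_\Gamma^2>0\quad\text{on }\mathcal D, \tag{15}$$
uniformly in the proper times. We must show that the remaining integrals, which contain the divergences, preserve analyticity on $\mathcal D$.

**Sectors.** Divide the integration region according to the ordering of the proper times. In the sector $s_1\le\dots\le s_{3L+1}=1$, put
$$s_\ell=t_\ell t_{\ell+1}\cdots t_{3L},\qquad 0\le t_i\le1 .$$
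Let $\gamma_i$ consist of the first $i$ lines, and let $h_i$ be its number of loops in $\Gamma^\bullet$. Put $\sigma_i=1$ if $\gamma_i$ contains all the electron lines, and $\sigma_i=0$ otherwise.

The standard property of these variables [15] is that $\mathcal U$ equals $\prod t_i^{h_i}$ times a polynomial which is at least one on the cube. The polynomial $\mathcal U_0$ factorises in the same way, and so does $T$, with the monomial $\prod t_i^{\sigma_i}$.

Call a function *regular* if it is analytic on a neighbourhood of the closed cube. Suppose that a polynomial divided by powers of $\mathcal U$, $\mathcal U_0$ and $T$ is bounded. Then it is regular, because a Laurent polynomial that is bounded on the open cube has no negative powers.

By the bounds of Section III, this applies to the ratios $s_\ell j_\ell/R$ that fix the phases, to the coefficients $s_\ell s_{\ell'}Y_{\ell\ell'}/T$ in (12), and to $R/T$. Hence the vertex phases and $V_\Gamma$ are regular, and
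$$R/T=t^\alpha Q(t),\qquad t^\alpha=\prod_it_i^{\alpha_i},$$
with integers $\alpha_i\ge0$ and with $Q$ regular and positive.

The diagram is thus a finite sum of integrals
$$\int_{[0,1]^{3L}}\prod_i dt_i\,t_i^{\beta_i}\ H(t)\,(M_\Gamma^2)^{-\nu}\,\mathcal K_\nu\Big(\frac{wM_\Gamma^2}{t^\alpha Q}\Big). \tag{16}$$
Here $H$ is regular in $t$ and entire in $m,g,D$, while
$$\beta_i=\text{integer}+\tfrac12D\,\big[(L+1)\sigma_i-h_i\big].$$

The coefficient of $D$ could vanish in two ways. If $\sigma_i=h_i=0$, then $t_i$ divides neither $\mathcal U$ nor $T$, so $\beta_i\ge0$. If $\sigma_i=1$ and $h_i=L+1$, then the lines outside $\gamma_i$ are photons belonging to no loop. This would be a tadpole, which is excluded. Every divergent power in (16) is therefore regulated by $D$.

**Contours.** To include timelike separations we deform the cube near its faces. Let $\chi$ be smooth, with $0\le\chi\le1$, equal to one on $[0,\kappa/2]$ and zero on $[\kappa,1]$. Let $F$ be smooth and positive, with $F(B)=B$ for $B\ge1$. For $\tau\in[0,1]^{3L}$ and $0\le\Theta\le\pi/2$, set
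$$t_i=\tau_i\,e^{i\vartheta_i},\qquad \vartheta_i=\frac{\Theta\,\chi(\tau_i)}{F\big(\sum_n\alpha_n\chi(\tau_n)\big)} . \tag{17}$$

No coordinate moves by more than $2\kappa$. So, on any compact subset of $\mathcal D$ and for small enough $\kappa$, (15) gives
$$|\arg(M_\Gamma^2/Q)|\le\pi/2-\delta$$
on the contour, for some $\delta>0$.

The argument $X$ is bounded except in the region where $\tau_i\le\kappa/2$ for some $i$ with $\alpha_i>0$. In that region (17) gives $\arg t^\alpha=\Theta$ exactly, and so
$$\arg X=\arg w+\arg(M_\Gamma^2/Q)-\Theta . \tag{18}$$

For $w>0$ we then have $|\arg X|\le\pi-\delta$ for every $\Theta$ in our range. Regard the $\beta_i$ temporarily as independent parameters with large real parts. Cauchy's theorem shows that (16) does not depend on $\Theta$. There are no boundary terms, since each face stays within $t_i=0$ or $t_i=1$.

We now fix $\Theta=\pi/2$. By (18), the bound $|\arg X|\le\pi-\delta$ then holds for the whole range $0\le\arg w\le\pi$. This single contour therefore gives both the spacelike and the timelike values. The decay of $\mathcal K_\nu$ makes the integrand equal to $\prod\tau_i^{\beta_i}$ times a function which is smooth on the closed cube and holomorphic in $m$, $g$ and $D$.

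**Poles.** As in the vacuum, dimensional regularisation is defined by analytic continuation in each sector [15,18]. This is achieved by using
$$\int_0^1d\tau\,\tau^\beta f(\tau)=\frac{f(1)}{\beta+1}-\frac1{\beta+1}\int_0^1d\tau\,\tau^{\beta+1}f'(\tau)$$
finitely many times in each variable whose exponent depends on $D$. Near $D=4$ we are left with explicit poles multiplying uniformly convergent integrals of holomorphic functions. We conclude:

> For $z^2\neq0$, every diagram, and hence every $G_L$, has at most a pole of finite order at $\varepsilon=0$. All of its Laurent coefficients are holomorphic on $\mathcal D$.

The inequalities used were strict, which has two further consequences. First, the coefficients are analytic in $x$ and $y$ off the light cone. Their timelike values are the continuations of their spacelike ones, passing the cone with $z^0\to z^0(1-i0)$. Second, if $a(\phi)$ is replaced by $a(\omega\phi)$, the coefficients are jointly analytic in $(m,g)\in\mathcal D$ and real $\omega$, including at $\omega=0$.

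## V. Renormalisation

Let $C$ be the coefficient of a negative power of $\varepsilon$ in $G_L$. We want to show that $C=0$. By translating the profile we may take $y=0$. By the analyticity just established, it is enough to take $m>0$ and $z$ spacelike, and to show that every Taylor coefficient of $C$ at $g=\omega=0$ vanishes.

Expanding the Volkov lines in $g$ and $\omega$ gives vacuum diagrams with finitely many insertions of the polynomial potentials $a^{(n)}_\mu(0)(k\cdot x)^n$. These are derivatives of vacuum Green functions with respect to the laser momenta, evaluated at zero momentum.

For spacelike $z$ they are Fourier transforms of Euclidean integrals with one external momentum $p$, in which $k$ and the $a^{(n)}(0)$ appear only polynomially. The open line is massive, so these integrals are smooth and polynomially bounded in $p$. The transform to $z\neq0$ therefore creates no new poles, and we need only show that the momentum space expressions are finite.

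The laser momenta are exceptional, so both ultraviolet and infrared poles have to be considered. To separate them we give the photon a mass $\lambda$, using
$$\frac{-i}{p^2-\lambda^2}\Big(\eta_{\mu\nu}+(\xi-1)\frac{p_\mu p_\nu}{p^2-\xi\lambda^2}\Big),\qquad\xi>0 .$$

**Ultraviolet poles.** We use the renormalisation theorem for this massive vacuum theory [17]. All its one particle irreducible functions are made finite, to all orders, by the mass independent constants $Z_2$, $Z_m$ and $Z_3$, together with $(\lambda^{\rm B})^2=\lambda^2/Z_3$. The Ward identity $Z_1=Z_2$ means that the coupling times an external potential is not renormalised.

Our diagrams are chains of these functions joined by electron propagators. All lines are massive, so derivatives at zero laser momentum exist. Every Taylor coefficient of (2) is therefore finite when $\lambda>0$.

**Infrared poles.** For small $\lambda$ we use the Euclidean large mass and momentum expansion theorem [18]. It gives the asymptotic expansion of a regularised diagram as a sum over hard subgraphs. Here a hard subgraph contains all the electron lines, and each of its connected pieces is irreducible with respect to photon lines. It is Taylor expanded in $\lambda$, in the laser momenta and in the momenta of the remaining, soft, photons.

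When no photon is soft, the leading term is the dimensionally regularised diagram with $\lambda=0$. We will show that all terms with soft photons vanish as $\lambda\to0$, once the diagrams are summed.

In such a term each hard piece acts as a local vertex for the soft photons. The piece containing the open line sits at the origin. Suppose that it has $n_0\ge1$ soft photon fields and $d_0$ derivatives acting on them.

Every other piece $i$ contains only closed electron loops and is integrated over its position $x_i$. Suppose that it has $n_i$ soft fields, $d_i$ derivatives on those fields, $N_i$ laser legs, and $r_i$ factors of $k\cdot x_i$ from the expansion of the profile. The soft integral has $\lambda$ as its only scale. It is therefore proportional to $\lambda^{\Delta+O(\varepsilon)}$, where
$$\Delta=n_0+d_0+\sum_i(n_i+d_i-4-r_i). \tag{19}$$
Explicit powers of $\lambda^2$ from the hard pieces can only increase this exponent.

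Three facts now bound $\Delta$.

First, there are no tadpoles, so $n_i\ge2$.

Second, the sum of closed pieces at a given order is the Taylor expansion of a vacuum photon vertex function. It is a gauge invariant, Lorentz invariant local functional without an epsilon tensor. Such a functional can be written in terms of field strengths and their derivatives [19]. Hence $d_i\ge n_i$, and each laser leg brings at least one factor of $k$ through $k_\mu a'_\nu-k_\nu a'_\mu$. In all, the closed pieces carry at least $\sum_i(N_i+r_i)$ factors of $k$.

Third, the soft integral is an invariant tensor, and so is a sum of products of metric tensors. Since $k\cdot k=k\cdot a^{(n)}(0)=0$, a term survives only if each of these factors of $k$ is contracted with a different one of the $n_0+d_0$ indices of the open piece. Thus
$$n_0+d_0\ge\sum_i(N_i+r_i). \tag{20}$$

Substituting these facts into (19) gives $\Delta\ge\sum_iN_i$. If all the $N_i$ vanish, then so do the $r_i$, and (19) gives $\Delta\ge n_0$. In either case $\Delta\ge1$.

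Every Laurent coefficient of the soft terms therefore vanishes at least as fast as $\lambda$ times a power of $\ln\lambda$. The counterterms do not alter this, since they act only by multiplication and through $m\partial_m$, $\xi\partial_\xi$ and $\lambda\partial_\lambda$. The pole coefficients of the massless theory are thus limits of those of the massive theory, and the latter are zero. The massless expressions are polynomials in $\xi$, so the restriction to $\xi>0$ can be dropped.

We have shown that $C=0$, which gives our first result:

> **Result 1.** For every $L$, every $\xi$ and all $x,y$ with $(x-y)^2\ne0$, the function $G_L$ of (2) has a finite limit at $D=4$, with a massless photon. This limit is holomorphic in $(m,g)$ on the domain (14). In particular, it is finite and analytic at every real amplitude.

## VI. The full Volkov description at all loops

We first relate this to the sideband poles. For the elliptic class, the tree level propagator is a momentum integral of a sum of terms [4,5]
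$$e^{irk\cdot x}\,J_{n+r}\,\mathrm P_n(m,\mathscr M)\,\bar J_n ,$$
where
$$\mathrm P_n(m,\mathscr M)=\frac{i}{\slashed p+n\slashed k-m-\slashed{\mathscr M}},\qquad \mathscr M_\mu=\frac{b^2}{2p\cdot k}\,k_\mu .$$
The $J_n$ are matrix valued generalised Bessel functions which do not depend on $m$.

At one loop $Z_2=1+\xi\delta_{\rm UV}$ and $Z_m=1+3\delta_{\rm UV}$, with $\delta_{\rm UV}=-e^2/(16\pi^2\varepsilon)$. By Result 1, the pole of the one loop diagram is $\delta_{\rm UV}(\xi-3m\partial_m)G_0$. This leaves the Bessel factors untouched. In each sideband it inserts, between two propagators, the factor
$$\delta_{\rm UV}\big[3im+\xi\,\mathrm P_n^{-1}(m,\mathscr M)\big]=\delta_{\rm UV}\big[3im+\xi\,\mathrm P_n^{-1}(m,0)\big]+i\xi\,\delta_{\rm UV}\,\slashed{\mathscr M}. \tag{21}$$

The right side is the structure found at low orders in [5,6]. It therefore holds for the whole elliptic class at any intensity, as was conjectured.

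Its last term was assigned a separate counterterm in [5]. The left side of (21) shows that this term is already removed by $Z_2$. The difference arises because the expansion of $Z_2^{-1}\mathrm P_n(m,\mathscr M)$ in [5] uses $\mathrm P_n^{-1}(m,0)$ where $\mathrm P_n^{-1}(m,\mathscr M)$ is required. By Result 1, no counterterm for $\mathscr M$ is needed at any loop order.

We now turn to the complete propagator, including its finite parts. For fixed $m>0$, the disc $|g|<m/\hat a$ lies in $\mathcal D$. Taylor's theorem then gives:

> **Result 2.** At every loop order, the weak field series of $G_L(x,y)$ has radius of convergence at least $m/\hat a$ in $g$. It converges to the full $L$ loop propagator whenever $\hat a<m$.

For stronger fields, the sideband description suggests expanding about a different mass. Choose any $b>0$ with $b^2\ge\hat a^2/2$, put $m_*^2=m^2+b^2$, and define
$$m(g)=\sqrt{m_*^2-g^2b^2}.$$
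Then $m(0)=m_*$ and $m(1)=m$. By (1), in the elliptic class we may take $m_*$ to be the actual sideband mass. The laser is then switched on with the positions of the sideband poles held fixed.

Write
$$G_L\big(x,y;m(g),g\big)=\sum_{N\ge0}g^N\,G_{L,N}(x,y). \tag{22}$$
Each $G_{L,N}$ is a finite sum of renormalised $L$ loop *vacuum* diagrams whose electron lines have mass $m_*$. In the elliptic class, the extra vertices are the absorption $-ig\slashed{\mathcal A}e^{-ik\cdot x}$, the emission $-ig\slashed{\mathcal A}^*e^{ik\cdot x}$, and the mass insertion
$$-i\big(m(g)-m_*\big)=i\Big(\frac{g^2b^2}{2m_*}+\frac{g^4b^4}{8m_*^3}+\dots\Big).$$

The two quantities which define $\mathcal D$ are now
$$m(g)^2=m_*^2-g^2b^2,\qquad m(g)^2+g^2\hat a^2=m_*^2+g^2(\hat a^2-b^2).$$
Since $|\hat a^2-b^2|\le b^2$, both have positive real part throughout the disc $|g|<m_*/b$. The left side of (22) is therefore holomorphic in this disc.

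Because $m_*>b$, the disc always contains the physical point $g=1$. Cauchy's estimate for the coefficients gives our main result:

> **Result 3.** Fix any intensity, loop order and covariant gauge. For every $\varrho$ with $b/m_*<\varrho<1$ there is a constant $C_L$, independent of $N_0$, such that
> $$\Big\|\,G_L(x,y;m,1)-\sum_{N=0}^{N_0}G_{L,N}(x,y)\Big\|\le C_L\,\varrho^{N_0}\qquad\text{for all }N_0. \tag{23}$$
> The constant may be chosen uniformly on compact sets of non-null separated points. For the elliptic class the limiting ratio is
> $$\frac b{m_*}=\frac{a_0}{\sqrt{1+a_0^2}},$$
> whatever the polarisation and the number of loops.

Finally, we show that neither radius can be increased. The function $MK_1(M\sqrt w)$ in (4) has a logarithmic branch point at $M^2=0$.

- For circular polarisation and $k\cdot z=2\pi$, we have $V_{xy}=\hat a^2$. At fixed $m$, $G_0$ is then singular at $g=\pm im/\hat a$.
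- For any polarisation and $k\cdot z=0$, we have $M=m(g)$ in (22). Then $G_0$ is singular at $g=\pm m_*/b$.

These singularities persist in the loop corrections. The Landau–Khalatnikov–Fradkin relation [20] involves only the free longitudinal photon, and so is unaffected by the background. It states that the propagator in the gauge $\xi$ equals the Landau gauge propagator multiplied by
$$\exp\Big(-\frac{\xi e^2}{16\pi^2}\ln(c\mu^2w)\Big),$$
where $c$ is a numerical constant.

Hence $G_L$ is a polynomial of degree $L$ in $\xi$, whose leading coefficient is a non-zero multiple of $G_0$ when $c\mu^2w\ne1$. That coefficient is a linear combination of the values of $G_L$ in any $L+1$ distinct gauges. At the separations above, the stated radii are therefore attained at $L$ loops in all but at most $L$ covariant gauges.

## VII. Conclusions

We have studied the electron propagator in a plane wave at an arbitrary number of loops. In each diagram the laser phases at the vertices are fixed by Kirchhoff's laws. Apart from the tree level phase $W$, the background then enters the exponent through a single induced mass, whose square lies between $m^2$ and $m^2+\hat a^2$ however complicated the diagram is.

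This bound gives one domain of analyticity for all loop orders. It allowed us to carry the finiteness of vacuum diagrams over to arbitrary intensity, after showing that the null character of the background excludes infrared poles. The one loop pole structure conjectured in [5] follows, with no separate renormalisation of the induced mass.

The same bound controls the finite parts. We do not claim that these reduce to vacuum self energies inserted into each sideband. Rather, they are given by the convergent series (23), built from vacuum diagrams with the sideband mass. At finite, non-null separation and fixed loop order, no part of the propagator is missed by the expansion in laser interactions.

These results have definite limits. We have not controlled the growth of $C_L$ at large separation, so we make no statement about the mass shell limit or about rates, where channel closings occur [12]. Nor have we controlled its growth with $L$, which is the issue in the Ritus–Narozhny conjecture (see, for example, [21]). The convergence is also slow at high intensity, where the ratio is about $1-1/(2a_0^2)$. The representation (10) offers a starting point for studying these regimes.
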